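\documentclass[10pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{conj}[dfn]{Conjecture}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt}
\newcommand{\val}{\operatorname{val}}
\newcommand{\va}{\mathrm{va}_f}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{An asymptotically tight bound on the fractional chromatic number of cyclically $4$-edge-connected cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cames van Batenburg, Goedgebeur and Joret conjectured that a triangle-free graph of maximum degree at most three has fractional chromatic number at most $8/3$ unless it contains one of six specific graphs.
Dvo\v{r}\'{a}k, Lidick\'{y} and Postle proved the bound $11/4$.
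In this paper, we prove the conjecture asymptotically for cyclically $4$-edge-connected cubic graphs.
Such a graph $G$ on $n$ vertices satisfies $\chi_f(G) \leq 8n/(3n-4)$, and deleting any two disjoint edges brings $\chi_f$ down to at most $8/3$.
The constant $8/3$ is best possible.
More generally, a subcubic graph with $\chi_f>8/3+\epsilon$ has a subgraph of order bounded in terms of $\epsilon$ that contains a cycle and is attached by at most three edges.
These bounds come from two exact theorems on induced forests.
We characterize the subcubic graphs of fractional vertex-arboricity at most $4/3$, and we show that the maximum induced forests of a cyclically $4$-edge-connected cubic graph admit a probability distribution that covers all vertices equally often.
\end{abstract}

\section{Introduction}
The {\it fractional chromatic number} $\chi_f(G)$ of a graph $G$ is the least real number $\lambda$ for which some random independent set of $G$ contains each vertex with probability at least $1/\lambda$.
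A {\it weighting} of $G$ is a function $w:V(G) \rightarrow [0,\infty)$.
We write $w(S)$ for the total weight of a set $S$, and $w(G)$ for $w(V(G))$.
By linear programming duality \cite{su}, $\chi_f(G) \leq \lambda$ exactly when every weighting $w$ admits an independent set of weight at least $w(G)/\lambda$.
The constant weighting gives $\alpha(G) \geq \lvert V(G) \rvert/\chi_f(G)$, where $\alpha(G)$ is the independence number.
A recurring question is which lower bounds on $\alpha(G)$ remain valid for all weightings.

This question has been studied in detail for triangle-free {\it subcubic} graphs, that is, triangle-free graphs with no vertex of degree more than three.
Staton \cite{s} showed that their independence ratio is at least $5/14$, and Heckman and Thomas \cite{ht} conjectured that $\chi_f \leq 14/5$.
Successive bounds were obtained by Hatami and Zhu \cite{hz}, Lu and Peng \cite{lp}, Ferguson, Kaiser and Kr\'{a}l' \cite{fkk}, and Liu \cite{liu}, who reached $43/15$.
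The conjecture was then proved by Dvo\v{r}\'{a}k, Sereni and Volec \cite{dsv}.

However, the ratio $5/14$ is attained by only two connected graphs.
Cames van Batenburg, Goedgebeur and Joret \cite{cgj} confirmed a conjecture of Fraughnaugh and Locke \cite{fl} by showing that the ratio rises to $3/8$ once six {\it exceptional graphs}, each on at most $22$ vertices, are excluded as subgraphs.
Infinitely many $3$-connected graphs attain $3/8$.
They proposed the weighted version of their theorem.

\begin{conj} \cite{cgj} \label{the conjecture}
A triangle-free subcubic graph that contains none of the six exceptional graphs has fractional chromatic number at most $8/3$.
\end{conj}

The closest earlier result is the computer-assisted theorem of Dvo\v{r}\'{a}k, Lidick\'{y} and Postle \cite{dlp} that all but two connected triangle-free subcubic graphs satisfy $\chi_f \leq 11/4$.
As an intermediate step, they conjectured the bound $19/7$ when four of the exceptional graphs are excluded.
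Bounds below $8/3$ are known when the girth is sufficiently large \cite{kkv}.

A cubic graph is {\it cyclically $k$-edge-connected} if, whenever its vertex set is split into two parts that both contain a cycle, at least $k$ edges join the parts.
In this paper, we prove the following theorem.

\begin{theorem} \label{main}
Let $G$ be a cyclically $4$-edge-connected cubic graph on $n$ vertices.
\begin{enumerate}
\item $\chi_f(G) \leq 8n/(3n-4)$.
\item If $n \equiv 2 \pmod 4$, or if $G$ is cyclically $5$-edge-connected and $n>4$, then $\chi_f(G) \leq 8n/(3n-2)$.
\item If $e$ and $f$ are edges with no common end, then $\chi_f(G-e-f) \leq 8/3$.
\end{enumerate}
\end{theorem}

Infinitely many of these graphs have $\chi_f \geq 8/3$, so Statement 1 is asymptotically tight.
It improves on $11/4$ for $n>44$ and gives $19/7$ for $n \geq 76$.
Statement 2 holds with equality for the generalized Petersen graphs $P(7,2)$ and $P(11,2)$, where it gives $14/5$ and $11/4$.

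We do not prove Conjecture \ref{the conjecture} in full.
But we show, for all subcubic graphs, that a fractional chromatic number bounded away from $8/3$ from above always comes with a small piece behind a small cut.
For a subcubic graph $H$, let
$$\rho(H) = 3 \lvert V(H) \rvert - 2 \lvert E(H) \rvert = \sum_{v \in V(H)} (3-\deg_H(v)).$$
If $H$ is a subgraph of a subcubic graph, then at most $\rho(H)$ edges leave $V(H)$.
We call a graph {\it sparse} if it is subcubic and $\rho(H) \geq 4$ for every subgraph $H$ that contains a cycle.

\begin{theorem} \label{general}
Let $G$ be a subcubic graph.
If $G$ is sparse, then $\chi_f(G) \leq 8/3$.
If $\chi_f(G) > \lambda > 8/3$, then $G$ has a subgraph $H$ that contains a cycle and satisfies $\rho(H) \leq 3$ and $\lvert V(H) \rvert < 4\lambda/(3\lambda-8)$.
\end{theorem}

Both theorems are obtained from induced forests.
The {\it fractional vertex-arboricity} $\va(G)$ is defined like $\chi_f(G)$, with independent sets replaced by vertex sets that induce forests, and it has the same dual description by weightings.
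As forests are bipartite, $\chi_f(G) \leq 2\va(G)$; see \cite{bkkp}, where this approach to fractional coloring is suggested for planar graphs.
In 1975, Payan and Sakarovitch \cite{ps} proved that a largest induced forest of a cyclically $4$-edge-connected cubic graph on $n$ vertices has $\lfloor (3n-2)/4 \rfloor$ vertices; see \cite{nss} for a recent account.
We prove that their theorem holds for all weightings with no loss.

\begin{theorem} \label{forest}
\begin{enumerate}
\item A subcubic graph $G$ satisfies $\va(G) \leq 4/3$ if and only if it is sparse.
\item If $G$ is a cyclically $4$-edge-connected cubic graph on $n$ vertices, then $\va(G)=n/\lfloor (3n-2)/4 \rfloor$.
That is, some random maximum induced forest of $G$ contains all vertices with equal probability.
\end{enumerate}
\end{theorem}

The proofs use no computer and do not depend on the results on independent sets and forests quoted above.

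\section{Outline of the proofs and notations}
A set $X \subseteq V(G)$ is {\it decycling} if $G-X$ is a forest.
Our main task is to find, in a weighted sparse graph, a decycling set carrying at most a quarter of the weight.

First, by adding vertices of weight zero, we reduce to a graph $Q$ that has exactly four vertices of degree two and a cycle space of odd dimension.
Second, we put an alternating form on the circulations of $Q$, with a variable $z_v$ for each vertex $v$ of degree three.
Since the dimension is odd, the form has a kernel vector $\kappa$.
This is a circulation whose values are Pfaffians, and the monomials of $\kappa(e)$ in the variables $z_v$ give decycling sets of $Q-e$.
Third, we evaluate the form on the derivatives $z_v\,\partial \kappa/\partial z_v$.
Each acyclic orientation of $Q$ with one source and one sink selects a set of these derivatives whose Gram determinant can be computed exactly, and this bounds the weight of the lightest monomial of $\kappa(e)$.
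Finally, we add this bound to the one for the reversed orientation.
For suitable orientations, sparsity makes the sum of the error terms nonpositive.

The setting of the second step is known.
Ueno, Kajitani and Gotoh \cite{ukg} reduced decycling subcubic graphs to linear matroid parity, and Lov\'{a}sz \cite{lo} expressed linear matroid parity by a generic skew-symmetric matrix.
Degrees of Pfaffians are used for the weighted problem by Iwata and Kobayashi \cite{ik}, among others.
The orientations are those given by the $st$-numberings of Lempel, Even and Cederbaum \cite{lec}.

The rest of the paper is arranged as follows.
In Section 3, we state the key lemma and deduce the three theorems from it.
In Section 4, we construct the orientations.
In Section 5, we study $\kappa$ and prove the key lemma.
Tight examples are given in Section 6, and Section 7 discusses what remains open.

Graphs are finite and simple unless we say otherwise.
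We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v) \cup \{v\}$.
For $S \subseteq V(G)$, the {\it cut} $\delta(S)$ is the set of edges with exactly one end in $S$.
We use the following facts about subgraphs of subcubic graphs.
\begin{enumerate}
\item[(S1)] $\rho(H \cup H')+\rho(H \cap H')=\rho(H)+\rho(H')$.
\item[(S2)] A forest on $m \geq 1$ vertices has $\rho \geq m+2$, and deleting a vertex of degree at most one decreases $\rho$.
So in a sparse graph, $\rho(H) \geq 4$ for every subgraph $H$ with at least two vertices.
Also, to verify that a subcubic graph is sparse, it is enough to consider nonempty subgraphs of minimum degree at least two.
\item[(S3)] Let $k \in \{4,5\}$, and let $G$ be a cyclically $k$-edge-connected cubic graph on $n$ vertices.
Then $\rho(H) \geq k$ for every subgraph $H$ with $k-2 \leq \lvert V(H) \rvert \leq n-k+2$.
Indeed, $\rho(H) \geq \lvert \delta(V(H)) \rvert$, and either both sides of this cut contain cycles, or one side induces a forest on at least $k-2$ vertices.
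\end{enumerate}

\section{Proofs of Theorems \ref{main}, \ref{general} and \ref{forest}}
We say that a graph $Q$ is {\it tight} if it is sparse and $\rho(Q)=4$.
A tight graph has an even number of vertices, and the only one on two vertices is $K_2$.
Every other tight graph has minimum degree two by (S2), so it has exactly four vertices of degree two.
It is also connected and bridgeless, since otherwise $\rho(Q) \geq 4+4-2$.
Being subcubic, it is therefore $2$-connected.

The following is the key lemma.
Its proof is postponed to Section 5.

\begin{lemma} \label{key}
Let $Q$ be a tight graph whose number of vertices is divisible by four, and let $w$ be a weighting of $Q$.
Then $Q$ has a decycling set of weight at most $w(Q)/4$ that contains exactly one vertex of degree two.
\end{lemma}

\begin{lemma} \label{quarter}
For every weighting $w$ of a sparse graph $G$, there is a decycling set of weight at most $w(G)/4$.
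\end{lemma}

\begin{pf}
By repeatedly deleting vertices of degree at most one, we may assume that $G$ is nonempty and has minimum degree at least two.
So $G$ has exactly $\rho(G) \geq 4$ vertices of degree two.
It suffices to extend $G$, by vertices of weight zero, to a graph to which Lemma \ref{key} applies.

Suppose that $\rho(G) \geq 5$, and let $s$ be a vertex of degree two.
We claim that there is another vertex $t$ of degree two such that no tight subgraph contains both $s$ and $t$.
Every tight subgraph other than $K_2$ that contains $s$ contains both edges at $s$.
If such subgraphs exist, then their union is tight by (S1) and (S2).
This union contains $N[s]$ and at most four vertices of degree two in $G$, and we choose $t$ outside it.
If no such subgraph exists, then we choose $t$ outside $N[s]$.
This proves the claim.

Add a new vertex $x$ adjacent to $s$ and $t$.
A subgraph $H$ containing both new edges has $\rho(H)=\rho(H-x)-1 \geq 4$.
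So the new graph is sparse, it has minimum degree two, and $\rho$ has dropped by one.
Repeating this, we may assume that $G$ is tight.

It remains to treat the case $\lvert V(G) \rvert \equiv 2 \pmod 4$.
Let $t_1,\dots,t_4$ be the vertices of degree two.
Add six vertices $a,b,s_1,\dots,s_4$ and the nine edges $ab$, $as_1$, $as_2$, $bs_3$, $bs_4$ and $s_it_i$ for $1 \leq i \leq 4$.
This does not change $\rho$.
Let $H$ be a subgraph of minimum degree at least two that contains a new vertex, and let $j$ be the number of vertices $s_i$ in $H$.
The new vertices induce a tree, so $j \geq 2$, and $H \cap G$ has at least two vertices.
Each $s_i$ in $H$, together with its two edges, contributes $-1$ to $\rho(H)$.
If $H$ contains just one of $a,b$, then this vertex contributes $3$ and $j = 2$.
Otherwise $a$, $b$ and the possible edge $ab$ contribute at least $4 \geq j$.
Hence $\rho(H) \geq \rho(H \cap G) \geq 4$.
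So the new graph is tight, and its order is divisible by four.
\end{pf}

\bigskip

The next lemma allows us to pay for the subgraphs that violate sparsity.

\begin{lemma} \label{pay}
Let $G$ be a subcubic graph with a weighting $w$.
Let $y:E(G) \rightarrow [0,\infty)$ satisfy $\rho(H)+y(E(H)) \geq 4$ for every subgraph $H$ with at least two vertices.
Then $G$ has a decycling set $X$ with
$$4w(X) \leq w(G)+\sum_{uv \in E(G)} y(uv)\,\frac{w(u)+w(v)}{2}.$$
\end{lemma}

\begin{pf}
The functions $y$ satisfying the hypothesis form a polyhedron, and the right-hand side is minimized at one of its extreme points.
So we may assume that $y$ is an extreme point.
We show that $y$ is integral.

Call a subgraph $H$ with at least two vertices {\it active} if $\rho(H)+y(E(H))=4$.
By (S1), if two active subgraphs share an edge, then their intersection is active.
Suppose that some edge has a nonintegral value.
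It lies in an active subgraph, for otherwise its value could be changed in both directions.
Let $H$ be a minimal active subgraph containing an edge of nonintegral value.
Since $y(E(H))$ is an integer, $H$ contains two such edges $e$ and $f$.
By minimality, an active subgraph containing one of them contains $H$, and hence both.
So a small amount can be moved from $y(e)$ to $y(f)$, or from $y(f)$ to $y(e)$, without leaving the polyhedron, a contradiction.

Now subdivide each edge $uv$ by $y(uv)$ new vertices, each of weight $(w(u)+w(v))/2$.
A nonempty subgraph of minimum degree at least two in the new graph is a subdivision of a subgraph $H$ of $G$, and its $\rho$-value is $\rho(H)+y(E(H))$.
So the new graph is sparse.
Apply Lemma \ref{quarter}, and replace each new vertex in the decycling set by the lighter end of the edge that it subdivides.
\end{pf}

\bigskip

\noindent{\bf Proof of Theorem \ref{forest}:}
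Let $H$ be a nonempty graph of minimum degree at least two.
Counting the edges of $H-X$ shows that every decycling set $X$ of $H$ satisfies
\begin{equation} \label{count}
\sum_{v \in X}(\deg_H(v)-1) \geq \lvert E(H) \rvert - \lvert V(H) \rvert+1.
\end{equation}

Sparse graphs have $\va \leq 4/3$ by Lemma \ref{quarter}.
Conversely, assume that $\va(G) \leq 4/3$, and let $H$ be a nonempty subgraph of minimum degree at least two.
The weighting $\deg_H(v)-1$ of $H$ has total weight $2 \lvert E(H) \rvert - \lvert V(H) \rvert$, and some decycling set of $H$ carries at most a quarter of it.
Together with (\ref{count}), this gives $\rho(H) \geq 4$.
This proves Statement 1.

Let $G$ be as in Statement 2.
By (\ref{count}), every decycling set has at least $\lceil (n+2)/4 \rceil = n-\lfloor (3n-2)/4 \rfloor$ vertices.
So it suffices to find, for each weighting $w$, a decycling set of weight at most $\lceil (n+2)/4 \rceil\, w(G)/n$.

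First, assume that $n \equiv 0 \pmod 4$.
Let $y(e)=8/(3n)$ for every edge $e$.
Since $y(e)<2$, the hypothesis of Lemma \ref{pay} only has to be checked for induced subgraphs, and by (S3) only for $G$ and the graphs $G-v$.
For these, $\rho(H)+y(E(H))$ equals $4$ and $7-8/n$, respectively.
So there is a decycling set $X$ with $4w(X) \leq (1+4/n)w(G)$, as required.

Now assume that $n \equiv 2 \pmod 4$.
By averaging, some edge $ab$ has $w(a)+w(b) \leq 2w(G)/n$.
By (S3), the graph $Q=G-\{a,b\}$ is tight.
Two of its four vertices of degree two are adjacent to $a$, and the other two are adjacent to $b$.
Obtain a weighting $w'$ of $Q$ from $w$ by adding $w(b)$ at each neighbor of $a$ and $w(a)$ at each neighbor of $b$.
Let $X$ be given by Lemma \ref{key} for $w'$.
By symmetry, we may assume that its vertex of degree two is adjacent to $a$.
Then $a$ has degree one in $G-(X \cup \{b\})$, so $X \cup \{b\}$ is decycling in $G$.
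Its weight is
$$w'(X) \leq \frac{w'(Q)}{4} = \frac{w(G)+w(a)+w(b)}{4} \leq \frac{n+2}{4n}\,w(G). \quad \Box$$

\bigskip

\noindent{\bf Proof of Theorem \ref{general}:}
The first assertion follows from Theorem \ref{forest} and $\chi_f \leq 2\va$.
For the second, let $m=4\lambda/(3\lambda-8)>4/3$, and suppose that every subgraph $H$ that contains a cycle and has $\rho(H) \leq 3$ has at least $m$ vertices.
Let $y(e)=8/(3m)$ for every edge $e$.
Each such $H$ satisfies
$$y(E(H)) = \frac{4}{3m}\bigl(3 \lvert V(H) \rvert-\rho(H)\bigr) \geq 4-\rho(H),$$
and all other subgraphs with at least two vertices have $\rho \geq 4$.
By Lemma \ref{pay}, every weighting $w$ admits a decycling set of weight at most $(1/4+1/m)w(G)=(1-2/\lambda)w(G)$.
Hence $\va(G) \leq \lambda/2$ and $\chi_f(G) \leq \lambda$, a contradiction.
$\Box$

\bigskip

The next proof averages over deleted closed neighborhoods, an idea taken from \cite{dsv}.

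\bigskip

\noindent{\bf Proof of Theorem \ref{main}:}
Statement 1 and the case $n \equiv 2 \pmod 4$ of Statement 2 follow from Theorem \ref{forest} and $\chi_f \leq 2\va$.

For Statement 3, let $H$ be a subgraph of $G-e-f$ with at least two vertices.
If $H$ is spanning, then $\rho(H) \geq 4$.
If $H$ misses exactly one vertex, then it contains both ends of $e$ or of $f$, so $\rho(H) \geq 5$.
Otherwise, (S3) applies.
So $G-e-f$ is sparse, and we are done by Theorem \ref{general}.

Finally, assume that $G$ is cyclically $5$-edge-connected and $n \geq 8$.
By (S3), $G$ has no cycle of length three or four.
Let $w$ be a weighting, and let $\alpha_w$ be the largest weight of an independent set.
Fix adjacent vertices $v$ and $a$, and write $N(a)=\{v,a',a''\}$.
Let $G'=G-N[v]$.
The vertices $a'$ and $a''$ are nonadjacent and have degree two in $G'$.
Obtain $G''$ from $G'$ by replacing each of them by an edge joining its two neighbors.
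This graph is simple, since $G$ has girth at least five.

We claim that $G''$ is sparse.
A nonempty subgraph $H''$ of $G''$ of minimum degree at least two comes from a subgraph $H$ of $G'$, and
$$\rho(H'')=\rho(H)-\lvert V(H) \cap \{a',a''\} \rvert.$$
By (S3), $\rho(H) \geq 5$.
If $H$ contains both $a'$ and $a''$, then adding the path $a'aa''$ gives a subgraph on at most $n-3$ vertices, so $\rho(H)-1 \geq 5$ by (S3).
This proves the claim.

By Lemma \ref{quarter}, $G''$ has a decycling set of weight at most $(w(G')-w(a')-w(a''))/4$, and this set is also decycling in $G'$.
Take the heavier class in a $2$-coloring of the remaining forest of $G'$, and add $v$ to it.
This independent set shows that
\begin{align*}
8\alpha_w & \geq 8w(v)+3w(G')+w(a')+w(a'') \\
& = 3w(G)+4w(v)-3w(N(v))+w(N(a)).
\end{align*}
Averaging over all ordered pairs $(v,a)$ of adjacent vertices gives
$$8\alpha_w \geq 3w(G)+(4-9+3)\,\frac{w(G)}{n} = \frac{3n-2}{n}\,w(G). \quad \Box$$

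\section{Bipolar orientations}
An orientation of a graph is {\it bipolar} if it is acyclic and has exactly one source and exactly one sink.
If these are $s$ and $t$, then we call it an {\it $(s,t)$-orientation}.
In that case, every vertex lies on a directed path from $s$ to $t$.
A family of subgraphs is {\it laminar} if any two members are vertex-disjoint or one of them is a subgraph of the other.

\begin{lemma} \label{bipolar}
Let $F$ be a $2$-connected subcubic graph, let $s$ and $t$ be distinct vertices of degree two, and let $\F$ be a laminar family of $2$-connected subgraphs of $F$.
Then $F$ has an $(s,t)$-orientation whose restriction to each member of $\F$ is bipolar.
\end{lemma}

\begin{pf}
We use induction on $\lvert E(F) \rvert$.
Let $F_1,\dots,F_m$ be the maximal members of $\F-\{F\}$; they are pairwise vertex-disjoint.
Obtain $F^*$ from $F$ by contracting the edges of each $F_i$, keeping all other edges even if they become loops or parallel edges.
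Since $F^*$ is connected and bridgeless, it is an edge-disjoint union $P_0 \cup P_1 \cup \dots \cup P_k$ of the following form.
The graph $P_0$ is a path, possibly trivial, from the image of $s$ to the image of $t$.
For $j \geq 1$, the graph $P_j$ is a path meeting $P_0 \cup \dots \cup P_{j-1}$ exactly in its two ends, or a cycle meeting it in exactly one vertex.

Traverse $P_0$ from $s$ to $t$, and orient its edges in the direction of travel.
Whenever the image of some $F_i$ is visited, let $s_i$ be the vertex at which $F_i$ is entered and $t_i$ the vertex at which it is left.
Here $s_i=s$ if $s \in V(F_i)$, and $t_i=t$ if $t \in V(F_i)$.
Since $F_i$ has minimum degree at least two, each of its vertices is incident with at most one edge outside $F_i$, and $s$ and $t$, if they belong to $F_i$, with none.
So $s_i$ and $t_i$ are distinct and have degree two in $F_i$.
By induction, we can give $F_i$ an $(s_i,t_i)$-orientation that is bipolar on all members of $\F$ inside $F_i$.
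The result is an $(s,t)$-orientation of a subgraph of $F$.

Assume that the subgraph $F'$ of $F$ corresponding to $P_0 \cup \dots \cup P_{j-1}$ has received an $(s,t)$-orientation.
Let $p$ and $q$ be the vertices of $F'$ at which $P_j$ starts and ends.
Every vertex of $F'$ is incident with at most one edge outside $F'$, so $p \neq q$.
By acyclicity, we may name them so that $F'$ has no directed path from $q$ to $p$.
Then $q \neq s$ and $p \neq t$.
Traverse $P_j$ from $p$ to $q$, and orient its edges and the graphs $F_i$ at its new vertices as above.
This creates no directed cycle and no new source or sink, and $s$ and $t$ remain a source and a sink.
After $P_k$ is added, we have the required orientation.
\end{pf}

\section{A generic circulation}
The objective of this section is to prove Lemma \ref{key}.
Throughout, $Q$ and $w$ are as in that lemma.
Let $T=\{t_1,t_2,t_3,t_4\}$ be the set of vertices of degree two, and let $U=V(Q)-T$.
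The number
$$r=\lvert E(Q) \rvert - \lvert V(Q) \rvert+1=\lvert V(Q) \rvert/2-1$$
is odd.

Take independent variables $z_v$ for $v \in U$ and $\xi_{ij}$ for $1 \leq i<j \leq r$, and let $K$ be the field of rational functions in them over ${\mathbb Q}$.
Give $z_v$ the weight $w(v)$ and each $\xi_{ij}$ the weight $w(Q)+1$.
The weight of a monomial is the sum of the weights of its variables, counted with multiplicity.
For a polynomial $f$, let $\val f$ be the least weight of a monomial occurring in $f$, with $\val 0=\infty$.
Then
\begin{equation} \label{val}
\begin{gathered}
\val(fg)=\val f+\val g, \qquad \val(f+g) \geq \min\{\val f,\val g\}, \\
\val\Bigl(z_v \frac{\partial f}{\partial z_v}\Bigr) \geq \val f.
\end{gathered}
\end{equation}

Fix a reference orientation of $Q$.
A {\it circulation} is a function $\varphi:E(Q) \rightarrow K$ whose inflow equals its outflow at every vertex.
The circulations form a vector space of dimension $r$.
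For $v \in U$, choose two edges $a,b$ at $v$, and define the alternating form
$$\ell_v(\varphi,\psi)=\varphi(a)\psi(b)-\varphi(b)\psi(a).$$
By the conservation law at $v$, another choice of two edges at $v$ changes $\ell_v$ at most by a sign.

Fix a basis of the lattice of integer circulations.
Let $\eta$ be the alternating form whose matrix in this basis has the entries $\xi_{ij}$ above the diagonal, and put
$$\omega=\eta+\sum_{v \in U} z_v \ell_v.$$
The only role of $\eta$ is to keep certain determinants nonzero.
Let $\Omega$ be the matrix of $\omega$ in the fixed basis.
Let $p$ be the column vector whose $i$-th entry is $(-1)^i$ times the Pfaffian of the matrix obtained from $\Omega$ by deleting row and column $i$.
(The empty matrix has Pfaffian and determinant $1$.)
As $\Omega$ is skew-symmetric of odd order, we have the classical identities $\Omega p=0$ and $\operatorname{adj}\Omega=pp^{\top}$.
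Let $\kappa$ be the circulation with coordinate vector $p$.
Its values are polynomials, and
\begin{equation} \label{kernel}
\omega(\kappa,\psi)=0 \quad \mbox{for every circulation } \psi.
\end{equation}

A {\it cotree} is the set of edges outside a spanning tree.
Given a cotree $D$ and $e \in D$, let $\varphi_e$ be the circulation with value $1$ on $e$ and value $0$ on $D-\{e\}$.
It is supported on the cycle that $e$ forms with the tree.

\begin{lemma} \label{minor}
For every cotree $D$ and every $e \in D$,
$$\det \bigl(\omega(\varphi_f,\varphi_g)\bigr)_{f,g \in D-\{e\}} = \kappa(e)^2.$$
Moreover, $\kappa(e) \neq 0$ for every edge $e$ of $Q$.
\end{lemma}

\begin{pf}
The circulations $\varphi_f$ with $f \in D$ form another basis of the lattice of integer circulations.
So the matrix of $\omega$ in this basis is $A^{\top}\Omega A$ for some $A$ with $\det A=\pm1$.
Its adjugate is $(A^{-1}p)(A^{-1}p)^{\top}$, and $A^{-1}p$ is the new coordinate vector $(\kappa(f))_{f \in D}$ of $\kappa$.
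The diagonal entries of the adjugate give the formula.

Setting all $z_v$ to zero and choosing the $\xi_{ij}$ suitably turns $\omega$ into any prescribed rational alternating form.
Since $r-1$ is even, the determinant is therefore a nonzero polynomial.
Finally, every edge belongs to a cotree, because $Q$ is bridgeless.
\end{pf}

\bigskip

Define $c(e)=\val \kappa(e)$ for each edge $e$.
This is a nonnegative real number.
A signed sum of the values of $\kappa$ on a cut is zero, so (\ref{val}) implies the following.
\begin{enumerate}
\item[(C)] On every nonempty cut, the minimum of $c$ is attained at least twice.
\end{enumerate}
In particular, the two edges at a vertex $t \in T$ have a common value, which we denote by $c(t)$.
The three edges at a vertex $v \in U$ have values $c^-(v),c^-(v),c^+(v)$, where $c^-(v) \leq c^+(v)$.

Consider an $(s,t)$-orientation of $Q$ with $s,t \in T$; it need not agree with the reference orientation.
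Each $v \in U$ has either exactly one incoming edge or exactly one outgoing edge.
We call this edge the {\it lone edge} of $v$ and denote it by $a_v$.
Put
$$d(v)=2c(a_v)-c^-(v)-c^+(v).$$

\begin{lemma} \label{inequality}
Let $s,t \in T$ be distinct.
For every $(s,t)$-orientation of $Q$,
$$2c(s)+2c(t) \leq w(U)+\sum_{v \in U} d(v).$$
\end{lemma}

\begin{pf}
Let $B$ be the set of vertices of $U$ with in-degree one.
Reversing the orientation exchanges $s$ with $t$ and $B$ with $U-B$, and it preserves the lone edges.
So it suffices to prove that
\begin{equation} \label{half}
2c(s) \leq \sum_{v \in B}\bigl(w(v)+d(v)\bigr).
\end{equation}

Choose an edge $e_0$ at $s$, and an outgoing edge $b_v$ at each $v \in B$.
Let $D=\{e_0\} \cup \{b_v: v \in B\}$.
Every vertex other than $t$ has exactly one outgoing edge outside $D$.
As the orientation is acyclic, these edges form a spanning tree directed towards $t$.
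So $D$ is a cotree.
We write $\varphi_v$ for $\varphi_{b_v}$.

For $v \in B$, let $\kappa_v=z_v\,\partial\kappa/\partial z_v$, where the derivative is taken on each edge.
This is again a circulation.
Differentiating (\ref{kernel}) for an integer circulation $\psi$ gives
\begin{equation} \label{derivative}
\omega(\kappa_v,\psi)=-z_v\,\ell_v(\kappa,\psi).
\end{equation}
Both sides are linear in $\psi$ over $K$, so (\ref{derivative}) holds for all circulations $\psi$.
Define three matrices with rows and columns indexed by $B$ by
$$W_{vu}=\omega(\varphi_v,\varphi_u), \qquad P_{vu}=\omega(\kappa_v,\varphi_u), \qquad \Gamma_{vu}=\omega(\kappa_v,\kappa_u).$$
Their entries are polynomials.

\medskip
\noindent {\bf Claim 1:} $\kappa(e_0)^2 \det \Gamma=(\det P)^2$.

\noindent {\bf Proof of Claim 1:}
The circulations $\varphi_u$ with $u \in B$ form a basis of the space of circulations vanishing on $e_0$, and $\kappa(e_0) \neq 0$.
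So there is a matrix $M$ over $K$ such that each $\kappa_v-\sum_{u \in B}M_{vu}\varphi_u$ is a multiple of $\kappa$.
By (\ref{kernel}), $P=MW$ and $\Gamma=MWM^{\top}$.
Hence $\det W \det \Gamma=(\det P)^2$, and $\det W=\kappa(e_0)^2$ by Lemma \ref{minor}.
$\Box$

\medskip
\noindent {\bf Claim 2:} $\det P=\pm\prod_{v \in B} z_v\,\kappa(a_v)$.

\noindent {\bf Proof of Claim 2:}
By (\ref{derivative}),
$$P_{vu}=\pm z_v\bigl(\kappa(a_v)\varphi_u(b_v)-\kappa(b_v)\varphi_u(a_v)\bigr).$$
Here $\varphi_u(b_v)$ is $1$ if $u=v$ and $0$ otherwise.
The support of $\varphi_u$ consists of $b_u$ and parts of the directed tree paths from the two ends of $b_u$ to $t$.
So the tail of every edge in the support can be reached from $u$ by a directed path.
Since $v$ is the head of $a_v$, we have $\varphi_u(a_v)=0$ unless there is a directed path of positive length from $u$ to $v$.
Thus $P$ is triangular with respect to a topological order of $B$, and its diagonal entries are $\pm z_v\kappa(a_v)$.
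$\Box$

\medskip
\noindent {\bf Claim 3:} $\val \det \Gamma \geq \sum_{v \in B}\mu(v)$, where $\mu(v)=w(v)+c^-(v)+c^+(v)$.

\noindent {\bf Proof of Claim 3:}
Let $u,v \in B$, and choose distinct edges $a,b$ at $v$ with $c(a)=c^-(v)$ and $c(b)=c^+(v)$.
By (\ref{derivative}),
$$\Gamma_{vu}=\pm z_v\bigl(\kappa(a)\kappa_u(b)-\kappa(b)\kappa_u(a)\bigr).$$
By (\ref{val}), $\val \kappa_u(e) \geq c(e)$ for every edge $e$, so $\val \Gamma_{vu} \geq \mu(v)$.
Since $\Gamma$ is skew-symmetric, also $\val \Gamma_{vu} \geq \mu(u)$.
Therefore $\val \Gamma_{vu} \geq (\mu(u)+\mu(v))/2$, and the claim follows by expanding the determinant.
$\Box$

\medskip
The three claims give
$$2c(s)+\sum_{v \in B}\mu(v) \leq 2\sum_{v \in B}\bigl(w(v)+c(a_v)\bigr),$$
which is (\ref{half}).
\end{pf}

\bigskip

We now choose the orientations according to the level sets of $c$.
This is the step that needs the full strength of sparsity.

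\begin{lemma} \label{sum}
$c(t_1)+c(t_2)+c(t_3)+c(t_4) \leq w(U)$.
\end{lemma}

\begin{pf}
For $\tau \geq 0$, let $Q_\tau$ be the subgraph formed by the edges $e$ with $c(e) \leq \tau$ and their ends.
A bridge of $Q_\tau$ would be the only edge of $Q_\tau$ in some cut of $Q$, contrary to (C).
Since $Q$ is subcubic, every component of $Q_\tau$ is therefore $2$-connected.
The components of all the graphs $Q_\tau$ form a laminar family $\F$.

Let $s,t \in T$ be distinct, and take an $(s,t)$-orientation given by Lemma \ref{bipolar} for $\F$.
A vertex $v \in U$ has degree two in $Q_\tau$ exactly when $c^-(v) \leq \tau<c^+(v)$.
In that case, let $\epsilon_\tau(v)=-1$ if the lone edge $a_v$ belongs to $Q_\tau$, and $\epsilon_\tau(v)=1$ if it does not.
In all other cases, let $\epsilon_\tau(v)=0$.
Then
\begin{equation} \label{integral}
d(v)=\int_0^\infty \epsilon_\tau(v)\,{\rm d}\tau.
\end{equation}

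Let $F$ be a component of $Q_\tau$.
Exactly $\rho(F)-\lvert T \cap V(F) \rvert$ vertices of $U$ have degree two in $F$.
If such a vertex $v$ has $\epsilon_\tau(v)=1$, then its two edges in $F$ are both incoming or both outgoing, so $v$ is the source or the sink of $F$.
Moreover, $s$ is the source of $F$ if $s \in V(F)$, and $t$ is the sink of $F$ if $t \in V(F)$.
So at most $2-\lvert \{s,t\} \cap V(F) \rvert$ vertices $v \in U \cap V(F)$ have $\epsilon_\tau(v)=1$.
As $\rho(F) \geq 4$, we obtain
\begin{align*}
\sum_{v \in U \cap V(F)}\epsilon_\tau(v) & \leq 2\bigl(2-\lvert \{s,t\} \cap V(F) \rvert\bigr)-\bigl(\rho(F)-\lvert T \cap V(F) \rvert\bigr) \\
& \leq \lvert T \cap V(F) \rvert-2\lvert \{s,t\} \cap V(F) \rvert.
\end{align*}

Apply this once with $(s,t)=(t_1,t_2)$ and once with $(s,t)=(t_3,t_4)$.
For every $F$, the two upper bounds add up to zero.
By (\ref{integral}), the sums $\sum_{v \in U}d(v)$ for the two orientations add up to at most zero.
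Adding the two inequalities given by Lemma \ref{inequality} completes the proof.
\end{pf}

\bigskip

\noindent{\bf Proof of Lemma \ref{key}:}
By Lemma \ref{sum}, some $t \in T$ satisfies $c(t)+w(t) \leq w(Q)/4$.
Let $e$ be an edge at $t$, and take a monomial of weight $c(t)$ occurring in $\kappa(e)$.
It contains no $\xi_{ij}$, since these variables have weight greater than $w(Q)$.
Let $X$ be the set of vertices $v \in U$ such that $z_v$ divides this monomial.
Then $w(X) \leq c(t)$, so $w(X \cup \{t\}) \leq w(Q)/4$.

Set all variables other than the $z_v$ with $v \in X$ to zero.
The polynomial $\kappa(e)$ remains nonzero.
By Lemma \ref{minor}, applied to a cotree containing $e$, the form $\sum_{v \in X}z_v\ell_v$ is nondegenerate on the space of circulations vanishing on $e$.
A cycle of $Q-(X \cup \{t\})$ would support a nonzero circulation $\varphi$ in this space with $\ell_v(\varphi,\psi)=0$ for all $v \in X$ and all $\psi$, a contradiction.
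So $X \cup \{t\}$ is decycling, and $t$ is its only vertex of degree two.
$\Box$

\section{Tight examples}
The construction in the next lemma is a variant of those in \cite{cgj}.

\begin{lemma}
There are infinitely many triangle-free cyclically $4$-edge-connected cubic graphs $G$ with $\chi_f(G) \geq 8/3$.
\end{lemma}

\begin{pf}
Let $L$ be obtained from $K_4$ by subdividing each of two disjoint edges twice.
It is a triangle-free tight graph on eight vertices with $\alpha(L)=3$.
Let $R$ be any $4$-regular $4$-edge-connected graph.
Obtain $G$ by replacing each vertex of $R$ by a copy of $L$, attaching the four incident edges to the four vertices of degree two.
Then $G$ is cubic and triangle-free, and $\alpha(G) \leq 3\lvert V(G) \rvert/8$.

Suppose that a cut of at most three edges has a cycle on each side.
Neither side lies within one copy of $L$, since $L$ is sparse.
A copy that meets both sides contributes at least two edges to the cut, so there is at most one such copy, and each side contains a whole copy.
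Move the divided copy, if there is one, entirely to a side containing at least two of its four vertices of degree two.
This does not increase the size of the cut.
We obtain a nonempty cut of $R$ with at most three edges, a contradiction.
\end{pf}

\bigskip

For odd $k \geq 5$, the graph $P(k,2)$ has vertices $u_i,v_i$ and edges $u_iu_{i+1}$, $v_iv_{i+2}$, $u_iv_i$, with indices modulo $k$.
It consists of two induced $k$-cycles joined by a perfect matching.
A nonempty cut of at most three edges divides exactly one of these cycles, so one of its sides induces a forest.
Thus $P(k,2)$ is cyclically $4$-edge-connected.
An independent set cannot meet five consecutive edges $u_iv_i$, so $\alpha(P(k,2)) \leq \lfloor 4k/5 \rfloor$.
Hence $\chi_f(P(7,2)) \geq 14/5$ and $\chi_f(P(11,2)) \geq 11/4$, and Statement 2 of Theorem \ref{main} is tight for $n=14$ and $n=22$.

\section{Concluding remarks}
Two gaps separate our results from Conjecture \ref{the conjecture}.
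The first is the term of order $1/n$ in Theorem \ref{main}.
It cannot be removed by using only the inequality $\chi_f \leq 2\va$, since Theorem \ref{forest} determines $\va$ exactly.
For cyclically $5$-edge-connected graphs, forcing one vertex into the independent set improved $3n-4$ to $3n-2$.
An argument that reaches $3n$ has to recognize $P(7,2)$ and $P(11,2)$.

The second gap concerns cuts of size at most three.
By Theorem \ref{general}, those that separate no small subgraph with a cycle cost almost nothing.
For the remaining ones, triangle-freeness has to be used, and it plays no role in our arguments beyond what follows from sparsity.
For example, a counterexample to the $19/7$ conjecture of \cite{dlp} must have a subgraph $H$ with a cycle, with $\rho(H) \leq 3$, and with at most $75$ vertices.

Finally, our proofs work with weightings, so they give no bound independent of the graph on the number of colors, in contrast to \cite{liu}.
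It would be interesting to know whether there is an integer $b$ such that every sparse graph has $4b$ decycling sets, repetitions allowed, with each vertex in at most $b$ of them.
This would give every sparse graph a coloring with $8b$ colors in which each vertex receives $3b$.

\begin{thebibliography}{99}

\bibitem{bkkp} M. Bonamy, F. Kardo\v{s}, T. Kelly and L. Postle, Fractional vertex-arboricity of planar graphs, arXiv:2009.12189.

\bibitem{cgj} W. Cames van Batenburg, J. Goedgebeur and G. Joret, Large independent sets in triangle-free cubic graphs: beyond planarity, Adv. Comb. 2020:7.

\bibitem{dlp} Z. Dvo\v{r}\'{a}k, B. Lidick\'{y} and L. Postle, $11/4$-colorability of subcubic triangle-free graphs, Adv. Comb. 2025:5.

\bibitem{dsv} Z. Dvo\v{r}\'{a}k, J.-S. Sereni and J. Volec, Subcubic triangle-free graphs have fractional chromatic number at most $14/5$, J. London Math. Soc. 89 (2014), 641--662.

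\bibitem{fkk} D. Ferguson, T. Kaiser and D. Kr\'{a}l', The fractional chromatic number of triangle-free subcubic graphs, European J. Combin. 35 (2014), 184--220.

\bibitem{fl} K. Fraughnaugh and S. C. Locke, $11/30$ (finding large independent sets in connected triangle-free $3$-regular graphs), J. Combin. Theory Ser. B 65 (1995), 51--72.

\bibitem{hz} H. Hatami and X. Zhu, The fractional chromatic number of graphs of maximum degree at most three, SIAM J. Discrete Math. 23 (2009), 1762--1775.

\bibitem{ht} C. C. Heckman and R. Thomas, A new proof of the independence ratio of triangle-free cubic graphs, Discrete Math. 233 (2001), 233--237.

\bibitem{ik} S. Iwata and Y. Kobayashi, A weighted linear matroid parity algorithm, Proc. 49th ACM Symposium on Theory of Computing (2017), 264--276.

\bibitem{kkv} F. Kardo\v{s}, D. Kr\'{a}l' and J. Volec, Fractional colorings of cubic graphs with large girth, SIAM J. Discrete Math. 25 (2011), 1454--1476.

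\bibitem{lec} A. Lempel, S. Even and I. Cederbaum, An algorithm for planarity testing of graphs, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.

\bibitem{liu} C.-H. Liu, An upper bound on the fractional chromatic number of triangle-free subcubic graphs, SIAM J. Discrete Math. 28 (2014), 1102--1136; arXiv:1211.4229.

\bibitem{lo} L. Lov\'{a}sz, On determinants, matchings, and random algorithms, in: Fundamentals of Computation Theory, Akademie-Verlag, 1979, 565--574.

\bibitem{lp} L. Lu and X. Peng, The fractional chromatic number of triangle-free graphs with $\Delta \leq 3$, Discrete Math. 312 (2012), 3502--3516.

\bibitem{nss} R. Nedela, M. Seifrtov\'{a} and M. \v{S}koviera, Decycling cubic graphs, arXiv:2309.11606.

\bibitem{ps} C. Payan and M. Sakarovitch, Ensembles cycliquement stables et graphes cubiques, Cahiers Centre \'{E}tudes Rech. Op\'{e}r. 17 (1975), 319--343.

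\bibitem{su} E. R. Scheinerman and D. H. Ullman, Fractional Graph Theory, Wiley, 1997.

\bibitem{s} W. Staton, Some Ramsey-type numbers and the independence ratio, Trans. Amer. Math. Soc. 256 (1979), 353--370.

\bibitem{ukg} S. Ueno, Y. Kajitani and S. Gotoh, On the nonseparating independent set problem and feedback set problem for graphs with no vertex degree exceeding three, Discrete Math. 72 (1988), 355--360.

\end{thebibliography}

\end{document}
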